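\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HH}{\mathsf H}
\newcommand{\CC}{\mathsf C}
\newcommand{\MM}{\mathsf M}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Superanomalous heat conduction in stretched 2d nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The heat conductivity of a 2d lattice conserving energy and momentum is generally
expected to diverge logarithmically. This law is proved to fail for a stretched square
lattice whose atoms move in three-dimensional space and interact by nearest-neighbour
central forces, such as those of the Fermi-Pasta-Ulam $\beta$-model. Mixing is supplied
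by a local noise of rate $\gamma\le1$ that conserves energy, momentum and angular
momentum. Under a non-degeneracy condition on the sound velocities, the Green-Kubo
integral cut off at time $t$ is at least $c\,(1+\gamma t)^\delta/\sqrt{\ln t}$, with
$\delta>0$. The divergence is therefore at least a power law for every $\gamma>0$. Its
origin is the weak damping of out-of-plane sound imposed by rotational invariance: a
logarithmic upper bound is recovered on adding momentum exchanges, which break the
conservation of angular momentum.
\end{abstract}

\section{Introduction}

Lattice vibrations in low dimensions often violate Fourier's law. The harmonic chain
transports energy ballistically \cite{RLL}, and for nonlinear chains conserving momentum
theory and simulations point to a conductivity $\kappa$ growing as a power of the size
$N$ \cite{LLP}. The 2d problem was addressed by Lippi and Livi \cite{LL}, who simulated
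Fermi-Pasta-Ulam (FPU) and Lennard-Jones square lattices and found
\begin{equation}\label{log}
\kappa(N)\sim\ln N ,\qquad \kappa(t)\sim\ln t ,
\end{equation}
where $\kappa(t)$ is the Green-Kubo integral up to time $t$. A mode-coupling argument led
them to propose (\ref{log}) for the whole class of nearest-neighbour single-well
potentials in the ergodic regime, as a consequence of energy and momentum conservation.
At low energy they also saw a power law, which they called {\sl superanomalous}. They
left open whether such a behaviour can be asymptotic.

A renormalization-group analysis later supported (\ref{log}) \cite{NR}, while larger
simulations have been fitted by logarithms or by powers, depending on the model
\cite{SI,WHL}. Rigorous results concern dynamics perturbed by a conservative noise.
Basile, Bernardin and Olla \cite{BBO} proved $\kappa\sim\ln N$ for the noisy 2d harmonic
crystal. For uniformly convex anharmonic potentials with bounded stiffness they obtained
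the upper bound $C(\ln N)^2$. Diverging lower bounds are known for a 1d model with
exponential interactions \cite{BG} and for 2d lattice gases \cite{LRY}. We know of no
published proof of a divergence for a 2d anharmonic lattice.

A real 2d crystal can also vibrate out of its plane. Bonini, Garg and Marzari \cite{BGM}
found, from three-phonon perturbation theory, that in strained graphene these vibrations
relax at a rate of order $k^3$ at small wavenumber $k$ and make $\kappa$ diverge (see
also \cite{Kuang}). This is the physical precedent closest to our work. Molecular
dynamics confirms a divergence, but the data have again been read as (\ref{log})
\cite{PD,Fan}.

Here we prove that a stretched lattice with out-of-plane motion is superanomalous:
$\kappa$ grows at least as a power, at fixed temperature and anharmonicity. No closure or
kinetic approximation is made. The setting differs from that of \cite{LL} in three ways.
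Displacements have three components, the lattice is under tension, and ergodicity is not
assumed but replaced by an arbitrarily weak noise. Thus we do not contradict the data of
\cite{LL} on planar lattices. What fails is the general principle that dimension two,
together with conservation of energy and momentum, implies (\ref{log}).

Several known ideas enter the proof. Lower bounds on resolvents by test functions come
from \cite{LQSY,LRY,BG}, and almost conserved quadratic quantities were used to bound
transport coefficients in \cite{Prosen,Doyon}. Our test function exploits rotational
invariance, whose static consequences are familiar in the theory of membranes
\cite{GDLP}. The main technical tool is a Boltzmann-Gibbs principle \cite{BR} with a
polynomial rate.

Section 2 introduces the model and states the result. Section 3 verifies its hypothesis
for the FPU $\beta$-model and establishes the equilibrium estimates. The bound on $\kappa$
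is derived in Section 4, and Section 5 discusses what remains open.

\section{Modelling heat conduction in stretched 2d lattices}

We consider $N\times N$ atoms of unit mass, labelled by $x\in\mathbb Z_N^2$, with momenta
$p_x\in\mathbb R^3$ and positions
\[
X_x=a(x_1e_1+x_2e_2)+q_x\in\mathbb R^3 .
\]
The spacing $a>0$ is imposed by the boundary conditions. The displacement $q$ is periodic
and defined up to a constant, and $z=q^3$ is its out-of-plane component. On the bond
$(x,i)$, $i=1,2$, we write $\nabla_i g=g_{x+e_i}-g_x$ and $\bar g=(g_{x+e_i}+g_x)/2$;
the backward difference is $\nabla_i^-$. With $\eta_{x,i}=\nabla_iq_x$ and
$r_{x,i}=ae_i+\eta_{x,i}$, the Hamiltonian is
\begin{equation}
H=\sum_x\frac{|p_x|^2}2+U,\qquad U=\sum_{x,i}V(r_{x,i}).
\end{equation}
The potential $V(r)=W(|r|)$ is smooth on $\mathbb R^3$, each of its derivatives grows at
most polynomially, and its Hessian satisfies $V''\ge c_->0$. The main example is
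\begin{equation}\label{FPU}
V(r)=\tfrac12|r|^2+\tfrac\beta4|r|^4,\qquad\beta>0 .
\end{equation}
The force $\sigma_{x,i}=V'(r_{x,i})$ is parallel to $r_{x,i}$. We denote by $A$ the
Liouville operator, so that $Aq=p$ and $Ap=\sum_i\nabla_i^-\sigma_i$.

The noise is a diffusion of the momenta, as in \cite{BBO}, but it transfers momentum only
along lines joining atoms. The {\sl bar} between $x$ and $y$ is the vector $\mathbf n$ of
momentum space defined by $\mathbf n\cdot p=(X_x-X_y)\cdot(p_x-p_y)$. To each $4\times4$
block of atoms and each pair of bars inside it we attach the infinitesimal rotation
\begin{equation}\label{Y}
Y=(\mathbf n\cdot p)(\mathbf n'\cdot\partial_p)-(\mathbf n'\cdot p)(\mathbf n\cdot\partial_p).
\end{equation}
It conserves the kinetic energy, momentum and angular momentum of the block. The
generator of the dynamics is
\[
\mathcal L=A+\gamma\sum_YY^2,\qquad 0\le\gamma\le1 .
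\]
All these vector fields are smooth and tangent to the compact energy shells. Hence the
process exists for all times, and smooth compactly supported functions form a core. The
canonical average $\av{\cdot}$ at temperature $T$ ($k_B=1$) is stationary, and $A$ and the
$Y$'s are antisymmetric with respect to it.

By symmetry $\av{\sigma_{x,i}}=\tau e_i$, where $\tau$ is the tension. Set
$\tilde\sigma_{x,i}=\sigma_{x,i}-\tau e_i$. The energy flux through a bond is
$-\sigma\cdot\bar p$. Subtracting the part proportional to the conserved total momentum,
we get the total heat flux
\begin{equation}\label{J}
J=-\sum_x\tilde\sigma_{x,1}\cdot\bar p_{x,1}=-\sum_x\sigma^\circ_x\cdot p_x,
\qquad \sigma^\circ_x=\tfrac12(\tilde\sigma_{x,1}+\tilde\sigma_{x-e_1,1}).
\end{equation}
The finite-time conductivity is the Green-Kubo integral with an exponential
cutoff,\footnote{The energy displaced directly by the noise in a time $s$ is odd under
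time reversal. It is therefore half the difference of a forward and a backward martingale,
with variance $O(\gamma N^2s)$. Including it would change $\sqrt{\kappa_N}$ by
$O(\sqrt\gamma)$.}
\begin{equation}\label{GK}
\kappa_N(t)=\frac1{T^2N^2}\int_0^\infty e^{-s/t}\av{J(s)J(0)}\,ds .
\end{equation}

Our hypothesis involves the sound velocities. Let $F=(F_1,F_2)$ be an additional mean
strain, that is, impose $X_{x+Ne_i}=X_x+N(ae_i+F_i)$, and keep the definition
$\eta=r-ae_i$. With $\tau'=\partial_T\tau$ and $c_V=N^{-2}\partial_T\av H$, the adiabatic
elastic constants at $F=0$ are
\begin{equation}\label{elast}
\CC_{i\mu,j\nu}=\frac{\partial\av{\sigma^\mu_{0,i}}}{\partial F^\nu_j}
+\frac{T\tau'^2}{c_V}\delta_{i\mu}\delta_{j\nu}.
\end{equation}
The lattice symmetries and $z\to-z$ decouple the third component and give
$\CC_{i3,j3}=c_\perp^2\delta_{ij}$, where $c_\perp$ is the velocity of out-of-plane sound.
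The squared in-plane frequencies are the eigenvalues of the $2\times2$ matrix
$\CC(k)_{\mu\nu}=\sum_{ij}k_ik_j\CC_{i\mu,j\nu}$. We put
\[
\Delta_N=\max_{|k|=1}\big|\det\big(\CC(k)-c_\perp^2\big)\big| .
\]
This number vanishes only if, in every direction, some in-plane sound travels with
velocity exactly $c_\perp$.

\medskip\noindent{\bf Theorem.} {\it Fix $V$, $a$, $T$ and $\Delta>0$. There are
$c,\delta,t_0>0$ such that, whenever $\Delta_N\ge\Delta$, $0\le\gamma\le1$ and
$t_0\le t\le N^{3/2}$,
\begin{equation}\label{main}
\kappa_N(t)\ \ge\ c\,\frac{(1+\gamma t)^\delta}{\sqrt{\ln t}} .
\end{equation}
For the FPU potential (\ref{FPU}), $\Delta_N$ is bounded below uniformly in $N$ if
$a^2\ge C_0T(1+\beta T)$, where $C_0$ is an absolute constant. The same holds at all
sufficiently low $T$ for any $V$ with $aW''(a)\neq W'(a)$.}

\medskip
For fixed $\gamma>0$, (\ref{main}) gives a power-law divergence in $t$ after the limit
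$N\to\infty$. With the prescription $t=N/c_\perp$ of \cite{LL,BBO}, it gives one in $N$.
The FPU $\beta$-model is covered at every temperature if it is stretched enough, and at
every stretch if it is cold enough.

\section{Models and equilibrium estimates}

Below, $C$ and $c$ are positive constants independent of $N$, $t$ and $\gamma$. We write
$\|Z\|_m$ for the $L^m$ norm of a random variable and $\sd(Z)$ for its standard deviation.
The notation $Z\prec B$ means $\|Z\|_m\le C_mB$ for every finite $m$.

The basic tool is the Brascamp-Lieb inequality \cite{BL}: for a probability density
$e^{-E}$ with $E''>0$, one has ${\rm Var}\,Z\le\av{Z'\cdot(E'')^{-1}Z'}$. Let $|DZ|$ be the
norm of the differential of $Z$ when variations are measured by
$\sum|\nabla\delta q|^2+\sum|\delta p|^2$. The Gibbs measure is uniformly log-concave in
this metric. Applying the inequality to powers of $|Z-\av Z|$ gives
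\begin{equation}\label{BL}
\|Z-\av Z\|_m\le C_m\sqrt T\,\big\||DZ|\big\|_m,\qquad m\ge2 ,
\end{equation}
with $C_m$ depending only on $m$ and $c_-$. In particular $\eta_{x,i}\prec\sqrt T$, since
$\av\eta=0$.

\subsection{Sound velocities of the FPU $\beta$-model}

Let $\Sigma=\sum_{x,i}F_i\cdot\sigma_{x,i}$ and $V_i''=V''(r_{0,i})$. Differentiating the
Gibbs weight in (\ref{elast}),
\[
F\cdot\CC F=\sum_iF_i\cdot\av{V_i''}F_i-\frac1{TN^2}
\Big[{\rm Var}\,\Sigma-\frac{{\rm Cov}(\Sigma,H)^2}{{\rm Var}\,H}\Big].
\]
The bracket lies between $0$ and ${\rm Var}\,\Sigma$. Since $\sum_x\eta_{x,i}=0$, we may
replace $\sigma_{x,i}$ in $\Sigma$ by $\sigma_{x,i}-\mathsf V_i\eta_{x,i}$, for any constant
symmetric matrices $\mathsf V_i$. The Brascamp-Lieb inequality then yields
\begin{equation}\label{VR}
0\le\sum_iF_i\cdot\av{V_i''}F_i-F\cdot\CC F\le
\sum_iF_i\cdot\big\langle(V_i''-\mathsf V_i)(V_i'')^{-1}(V_i''-\mathsf V_i)\big\rangle F_i .
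\end{equation}
The choice $\mathsf V_i=\av{(V_i'')^{-1}}^{-1}$ gives the classical Reuss bound
$F\cdot\CC F\ge\sum_iF_i\cdot\mathsf V_iF_i$, whence $c_\perp^2\ge c_-$. Moreover $\CC$,
$\tau$, $\tau'$ and $c_V$ are bounded uniformly in $N$ by (\ref{BL}), and $c_V\ge3/2$.

Now choose $\mathsf V_i=V''(ae_i)$. As $T\to0$, (\ref{VR}) shows that
$\CC_{i\mu,j\nu}\to\delta_{ij}(\mathsf V_i)_{\mu\nu}$ uniformly in $N$. For this limit and
$k=(1,1)/\sqrt2$, the matrix $\CC(k)-c_\perp^2$ is $\frac12[W''(a)-W'(a)/a]$ times the
identity. This proves the last assertion of the theorem.

For (\ref{FPU}) the multiple is $\beta a^2$, and
\[
|V_i''-\mathsf V_i|\le C\beta(a|\eta|+|\eta|^2),\qquad V_i''\ge1+\beta|r|^2,\qquad
|\av{V_i''}-\mathsf V_i|\le C\beta T .
\]
Separating $|\eta|\le a/2$ from $|\eta|>a/2$, we bound the right side of (\ref{VR}) by
$C(\beta T+\beta^2T^2)|F|^2$. Hence $|\CC(k)-c_\perp^2-\beta a^2|\le C\beta T(1+\beta T)$ with
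an absolute constant, which proves the assertion on the FPU model.

From now on $T$ is fixed. We set it to 1 by a change of units, which multiplies $V$,
$\gamma$ and $t$ by constants.

\subsection{Fluctuations of products of Fourier modes}

An {\sl observable} is a smooth function $\phi$ of the variables $\eta,p$ in a square of
side $R<N/2$, and $\phi_x$ denotes its translates. We measure it by
\[
[\phi]_m=R\,\big\||D\phi|\big\|_m ,
\]
where the metric involves only the bonds and sites of the square. For a sum of observables
we add the corresponding numbers. Let $\hat\phi_k=N^{-1}\sum_xe^{-ikx}\phi_x$, with
$k\in(2\pi\mathbb Z/N)^2$ in the Brillouin zone. A {\sl form} of order $d\le3$, with centred
factors $\phi^j$ and symbol $b$, is
\begin{equation}\label{form}
\TT=N^{2-d}\!\!\sum_{k_1+\dots+k_d=0}\!\!b\ \hat\phi^1_{k_1}\cdots\hat\phi^d_{k_d},
\qquad \|b\|^2=N^{2-2d}\sum|b|^2 .
\end{equation}
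For each $j$ we can write $\TT=\sum_xB^j_x\phi^j_x$, where the stationary field $B^j$ is
built from the other factors.

\medskip\noindent{\bf Lemma 1.} {\it Let $1/m=\sum_j1/m_j\le1/2$.

(a) If $d\le2$, or if $b$ vanishes whenever some $k_j=0$, then
\[
\|\TT-\av\TT\|_m\le CN\|b\|\prod_j[\phi^j]_{m_j}.
\]

(b) If $d\ge2$ and $b$ vanishes at $k_j=0$, then
$\|B^j_x\|_m\le C\|b\|\prod_{i\ne j}[\phi^i]_{m_i}$.

(c) If $d=3$ and $b$ is supported in $0<|k_1|\le K$, then
$|\av\TT|\le CN^2K\|b\|\prod_j[\phi^j]_6$.}

\medskip\noindent{\it Proof.} Each variable enters $O(R^2)$ translates of $\phi$. Hence
$|\sum_xB_xD\phi_x|^2\le CR^2\sum_x|B_x|^2|D\phi_x|^2$ for arbitrary random $B_x$, and
\begin{equation}\label{base}
\Big\|\,\Big|\sum_xB_xD\phi_x\Big|\,\Big\|_m\le C[\phi]_{m'}\Big(\sum_x\|B_x\|_{m''}^2\Big)^{1/2},
\qquad\frac1m=\frac1{m'}+\frac1{m''}.
\end{equation}
With (\ref{BL}), this bounds any linear expression in a centred field by the $\ell^2$ norm
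of its kernel. The differential of a bilinear expression has linear coefficients, so its
deviation from the mean obeys the same kind of bound. By Parseval's identity the kernel of
$B^j_x$ has norm $\|b\|$. By translation invariance $\av{B^j_x}$ involves only $k_j=0$.
This proves (b), and one more use of (\ref{BL}) and (\ref{base}) proves (a). For (c),
replace $\phi^1_x$ in $\sum_xB^1_x\phi^1_x$ by its part with $0<|k|\le K$, whose kernel has
norm $O(K)$, and apply Schwarz's inequality. \eop

The linear case also gives $q_x-q_y\prec\sqrt{\ln(2+|x-y|)}$, on a torus of any size.

\subsection{Elimination of the fast variables}

Gibbs states are labelled by the strain $F$, the mean velocity and the temperature. We
call an observable {\sl fast} if the first derivatives of its average with respect to all
these parameters vanish in our state.

Let $M$ be a large integer. An observable, possibly depending on $M$ and $N$, is {\sl tame}
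if it is supported within distance $M^C$ of the origin and its derivatives of order
$l\ge0$ are bounded by $(M+|\eta|+|p|)^{C_l}$. Here $|\eta|$ and $|p|$ refer to the
variables in its support. A tame observable has $[\phi]_m\le C_mM^C$ for all $m$.

\medskip\noindent{\bf Lemma 2.} {\it Let $\phi$ be tame, fast, and a polynomial of degree at
most two in $p$. Fix $n$. If $M$ is large and $N$ exceeds a suitable power of $M$, then
\begin{equation}\label{BG}
\phi={\rm const}+Ag_0+\sum_YYg_Y+\sum_i\nabla_ig_i+\rho,\qquad[\rho]_4\le CM^{-n},
\end{equation}
where the $g$'s are tame and only $Y$'s within distance $M^C$ of the origin occur.}

\medskip
We write $\phi\simeq\psi$ if $\phi-\psi$ has the form (\ref{BG}), and use colons for
centring with respect to the Gaussian momenta. Any tame observable is $\simeq$ the average
of its translates over a square whose side $R$ is a power of $M$, the difference being a
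sum of gradients. In the probabilistic estimates below, the exponent in $M^C$ does not
depend on the power $R$, although prefactors may. For instance, the maximum of $R^2$
variables $\prec1$ is $\prec M$. An event is {\sl negligible} if its probability is smaller
than every power of $1/M$.

The proof has three steps. The first two do not require $\phi$ to be fast.

\paragraph{Step 1: functions of the positions.}
We show that a tame $\phi(\eta)$ satisfies
\begin{equation}\label{step1}
\phi\simeq\sum_i\alpha_i\cdot\eta_{0,i}+\wick{p\cdot\MM(\eta)p}
\end{equation}
with constant $\alpha_i$ and tame $\MM$. We use the coupling of Langevin processes of
\cite{FS}. The comparison of a finite perturbation with its linearization, through a gain
of integrability of Meyers type, is in the spirit of \cite{AD}.

Let $Q=\{0,\dots,R\}^2$, let $\xi$ be the restriction of $q$ to its boundary, and let
$\mathcal B$ be the set of bonds touching its interior. Let $\Phi$ be the sum of the
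translates of $\phi$ supported in the interior, and $\Phi'$ its gradient in the bond
variables. For a variation $\delta q$ on $Q$,
\begin{equation}\label{j}
\delta\av{\Phi|\xi}=\sum_{\mathcal B}j\cdot\nabla\delta q,\qquad
j=\av{\Phi'|\xi}-{\rm Cov}(\Phi,\sigma\,|\,\xi).
\end{equation}
Denote by $|\cdot|_m$ the {\sl averaged} $\ell^m$ norm on $\mathcal B$. Our goal is to choose
$R$ so that
\begin{equation}\label{goal}
|j-\alpha|_2\prec M^{-n}
\end{equation}
for a deterministic $\alpha$ depending only on the direction of the bond.

\smallskip{\sl Linearized dynamics.}
Let $\HH$ be the orthogonal projection of bond fields onto gradients of functions vanishing
on the boundary. The auxiliary process
$d\eta=-\HH\sigma\,ds+\sqrt2\,\HH\,d\mathsf w$, with $\mathsf w$ a Brownian motion, is
reversible for $\av{\cdot|\xi}$. We run it in equilibrium. Put $\Theta=V''(r)$, and let
$\mathcal U(s,s')$ be the propagator of $\dot\zeta=-\HH\Theta\zeta$ on the range of $\HH$. Its
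$\ell^2$ norm is at most $e^{-c_-(s-s')}$. Differentiating the semigroup gives the usual
covariance formula
\[
{\rm Cov}(\Phi,\sigma|\xi)=\int_0^\infty\av{\Theta(s)\,\mathcal U(s,0)\HH\Phi'(0)\,|\,\xi}\,ds .
\]
With $\zeta(s)=\int_{s-s_0}^s\mathcal U(s,s')\HH\Phi'(s')\,ds'$, we therefore have
\begin{equation}\label{jz}
\big|j-\av{\Phi'-\Theta\zeta\,|\,\xi}\big|_2\prec M^Ce^{-c_-s_0},\qquad
\big|\dot\zeta-\HH(\Phi'-\Theta\zeta)\big|_2\prec M^Ce^{-c_-s_0}.
\end{equation}
We shall take $s_0$ proportional to $\ln M$.

\smallskip{\sl A bound in $\ell^4$.} We claim that
\begin{equation}\label{l4}
|\zeta|_4\prec M^Ce^{Cs_0}.
\end{equation}
Odd reflection turns $Q$ into a torus of side $2R$ and $\HH$ into
$\nabla(\nabla^*\nabla)^{-1}\nabla^*$. By the Marcinkiewicz multiplier theorem, the operators
$\nabla_i(\nabla^*\nabla)^{-1}\nabla_j^*$ are bounded on $\ell^m$, $1<m<\infty$, uniformly in
$R$. Divide the torus into cells $I$ of side $M$. Take a partition of unity $\chi_I\ge0$ with
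$\chi_I\ge c$ on $I$, supported in $I$ and its neighbours, and with $|\nabla\chi_I|\le C/M$.
For a gradient field $\psi$ solving $\dot\psi=-\HH\Theta\psi$, set
\[
\mathsf m_I=M^{-2}\sum\chi_I|\psi|^2,\qquad \mathsf m=\sum_I\mathsf m_I\chi_I,\qquad
\mathcal E=M^2\sum_I\mathsf m_I^2,\qquad y=(1-\HH)(\mathsf m\psi).
\]
In this paragraph $\|\cdot\|_{\ell^m}$ is not averaged. Since $\Theta\ge0$,
\[
\dot{\mathcal E}=-4\sum\HH(\mathsf m\psi)\cdot\Theta\psi\le4\sum y\cdot\Theta\psi .
\]
The field $y$ has no divergence and has the same curl as $\mathsf m\psi$. As $\psi$ has no
curl, only differences of $\mathsf m$ contribute to the latter. The multiplier bound and
H\"older's inequality in each cell give
$\|y\|_{\ell^{4/3}}+M\|\nabla y\|_{\ell^{4/3}}\le C\mathcal E^{3/4}$. By the 2d Sobolev inequality
in each cell, and by the definition of $\mathcal E$,
\[
\Big(\sum_I\|y\|_{\ell^4(I)}^{4/3}\Big)^{3/4}\le CM^{-1}\mathcal E^{3/4},\qquad
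\Big(\sum_I\|\psi\|_{\ell^2(I)}^4\Big)^{1/4}\le CM^{1/2}\mathcal E^{1/4}.
\]
Thus $\dot{\mathcal E}\le C\vartheta\mathcal E$, where
$\vartheta=M^{-1/2}\max_I\|\Theta\|_{\ell^4(I)}$. Because
$c\mathcal E\le\|\psi\|^4_{\ell^4}\le CM^2\mathcal E$, the $\ell^4$ norm of $\mathcal U(s,s')$ is at
most $CM^{1/2}\exp(C\int_{s'}^s\vartheta)$. By (\ref{BL}), the average of $|\Theta|^4$ over a
cell has bounded mean and fluctuations $\prec1/M$. Markov's inequality then shows that
$\int_{s-s_0}^s\vartheta\le Cs_0+1$ outside a negligible event. On that event we use
$|\zeta|_4\le CR^{1/2}|\zeta|_2$. This proves (\ref{l4}).

\smallskip{\sl Comparison with a periodic system.}
Truncate $V$ by interpolating $W''$ smoothly to $c_-$ on $M\le|r|\le2M$. Truncate $\phi$ by
smooth cutoffs of its arguments in the same region. Call the results $\tilde V$ and
$\tilde\phi$. Identify opposite sides of $Q$, and consider on this torus the energy
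$U_\epsilon=\sum\tilde V-\epsilon\sum_x\tilde\phi_x$. For $0\le\epsilon\le M^{-C}$, its Hessian in
the bond variables lies between $c_-/2$ and $M^C$. Let $\sigma^\epsilon$ be its gradient in these
variables. By translation invariance, the Gibbs average $\tau^\epsilon$ of $\sigma^\epsilon$
depends only on the direction of the bond.

Draw a configuration from this periodic measure, independently of everything else, and
freeze its boundary values $\xi'$. Evolve it by
$d\eta^\epsilon=-\HH\sigma^\epsilon ds+\sqrt2\,\HH\,d\mathsf w$, with the same $\mathsf w$ as before.
At each time it has the periodic Gibbs law and is independent of $\xi$. Normalize $\xi$
and $\xi'$ to vanish at a corner. Let $q^\partial$ equal $\xi'-\xi$ on the boundary and zero
inside, so that $|\nabla q^\partial|_2\prec\sqrt{\ln R/R}$. Then
\[
\theta=\eta^\epsilon-\eta-\epsilon\zeta-\nabla q^\partial
\]
lies in the range of $\HH$, and the noise cancels in its evolution.

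The truncations are felt at $\eta$ only on a negligible event. The additional translates of
$\phi$ affect only a strip of width $M^C$. Taylor's formula, (\ref{l4}) and (\ref{jz}) thus
give
\[
\sigma^\epsilon(\eta^\epsilon-\theta)=\sigma(\eta)-\epsilon(\Phi'-\Theta\zeta)+E_1,\qquad
\dot\theta=-\HH\big[\sigma^\epsilon(\eta^\epsilon)-\sigma^\epsilon(\eta^\epsilon-\theta)\big]+E_2,
\]
\[
|E_1|_2+|E_2|_2\prec M^C\big(\epsilon\,e^{-c_-s_0}+\epsilon^2e^{Cs_0}+R^{-1/2}\big).
\]
By convexity $\frac d{ds}|\theta|_2\le-\frac{c_-}2|\theta|_2+|E_2|_2$. At large times $|\theta|_2$
therefore obeys the same bound. So does
$|\sigma^\epsilon(\eta^\epsilon)-\sigma(\eta)+\epsilon(\Phi'-\Theta\zeta)|_2$, with a larger $C$. Take the
expectation given $\xi$, subtract the same relation at $\epsilon=0$, and divide by $\epsilon$.
With $\alpha=(\tau^0-\tau^\epsilon)/\epsilon$, (\ref{jz}) yields
\[
|j-\alpha|_2\prec M^C\big(e^{-c_-s_0}+\epsilon\,e^{Cs_0}+\epsilon^{-1}R^{-1/2}\big).
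\]
Choosing $e^{s_0}$, $1/\epsilon$ and $R$, in this order, as large powers of $M$ proves
(\ref{goal}). By (\ref{j}),
\begin{equation}\label{cond}
\Big[R^{-2}\Big(\av{\Phi|\xi}-\sum_{\mathcal B}\alpha\cdot\eta\Big)\Big]_4\le CM^{-n}.
\end{equation}

\smallskip{\sl A virial identity.}
Let $\mathcal P_s$ be the semigroup of the unperturbed auxiliary process, and set
$\Psi=\int_0^\infty(\mathcal P_s\Phi-\av{\Phi|\xi})\,ds$. This function is tame. Indeed, by
convexity the moments of $\eta(s)$ are bounded by powers of $M+|\eta(0)|$, uniformly in $s$.
Its derivatives with respect to the initial data solve linear equations with propagator
$\mathcal U$ and polynomially bounded sources, so $\mathcal P_s\Phi$ is tame uniformly in $s$. Two
solutions with the same noise and the same $\xi$ approach each other exponentially. Hence
the integrand decays exponentially, and by interpolation so do its derivatives.

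Let $u=(\nabla^*\nabla)^{-1}\partial_q\Psi$ on the interior sites, with Dirichlet conditions. The
Poisson equation for $\Psi$ reads $\Phi-\av{\Phi|\xi}=u\cdot\partial_qU-{\rm div}\,u$. Computing
$A(p\cdot u)$, we obtain
\[
\Phi-\av{\Phi|\xi}=-A(p\cdot u)+\wick{p\cdot(\partial_qu)\,p}\ .
\]
Divide by the number of terms of $\Phi$, which is at least $R^2/2$, and use (\ref{cond}).
This proves (\ref{step1}), with $\alpha$ multiplied by a constant.

\paragraph{Step 2: linear and quadratic functions of the momenta.}
We show that, for tame coefficients $v(\eta)$ and $\MM(\eta)$,
\begin{equation}\label{step2}
v\cdot p\simeq\alpha'\cdot p_0,\qquad\wick{p\cdot\MM p}\simeq\alpha''|p_0|^2
\end{equation}
with constant $\alpha',\alpha''$. We may take $\MM$ symmetric. Let $Q$ now be a square of $R^2$
atoms, with a new and larger $R$. Let $P$ be the orthogonal projection of $\mathbb R^{3Q}$
onto the six-dimensional space of rigid velocity fields $x\mapsto v_0+\omega\wedge X_x$.

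\smallskip{\sl A spectral gap at fixed positions.}
For a $3\times3$ block $B$, let $\mathsf y_B$ be the $3\times8$ matrix of positions relative to its
central atom, and $\varsigma_B$ its smallest singular value. Suppose $\varsigma_B\ge\varsigma$ for all
$B\subset Q$, where $\varsigma$ is a negative power of $M$. In this paragraph $\lesssim$ means
$\le$ up to a power of $M+|\eta|$, which may depend on $R$ and $\varsigma$. We claim that
\begin{equation}\label{Korn}
|(1-P)v|\lesssim\varepsilon:=\max_{\mathbf n}|\mathbf n\cdot v| ,
\end{equation}
where $\mathbf n$ runs over the bars of the $4\times4$ blocks in $Q$.

In such a block, let $\mathsf y$ and $\mathsf v$ be the matrices of positions and velocities
relative to the centre of a $3\times3$ sub-block. Polarization gives
$|\mathsf y^T\mathsf v+\mathsf v^T\mathsf y|\le C\varepsilon$. The matrix $\mathsf y$ has a right inverse
$\mathsf y^+$ of norm at most $1/\varsigma$; put $\mathsf o=-(\mathsf v\mathsf y^+)^T$. Multiplying by
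$(\mathsf y^+)^T$ on the left, and then by $\mathsf y^+$ on the right, gives
$|\mathsf v-\mathsf o\mathsf y|+|\mathsf o+\mathsf o^T|\lesssim\varepsilon$. So $v$ is rigid on the block up to
an error $\lesssim\varepsilon$. Adjacent blocks share a $3\times3$ block, so their rigid motions
differ by $\lesssim\varepsilon$. Adding these differences along paths proves (\ref{Korn}).

By the single-block estimate, every unit vector in the span $E$ of the bars of a block is a
combination of bars with coefficients $\lesssim1$. The fields (\ref{Y}) of the block therefore
span the infinitesimal rotations of $E$, again with coefficients $\lesssim1$. Let $\psi$ be a
polynomial in $p$ with $\|Y\psi\|\le\varepsilon$, in the Gaussian norm, for all $Y$ in $Q$. Then
$\psi$ is within $\lesssim\varepsilon$ of its average over $SO(E)$.

For $\psi=v\cdot p$ this means $|\mathbf n\cdot v|\lesssim\varepsilon$. For $\psi=\wick{p\cdot\MM p}$ it means
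$|(\MM-\mu)\mathbf n|\lesssim\varepsilon$, with a scalar $\mu$ for each block. Adjacent blocks share a bar
of length at least $\varsigma/3$, so a single $\mu$ serves for all of them. By (\ref{Korn}),
$|(\MM-\mu)(1-P)|\lesssim\varepsilon$. Consequently, on both spaces of polynomials,
$\mathsf S=-\sum_{Y\subset Q}Y^2$ has a gap $\gtrsim1$. The projection $\mathsf P$ onto its kernel acts by
\begin{equation}\label{ker}
v\mapsto Pv,\qquad\MM\mapsto P\MM P+\mu(1-P),\qquad\mu=\frac{\tr(1-P)\MM}{3R^2-6}.
\end{equation}
The rank of $\mathsf S$ is constant, so its pseudo-inverse $\mathsf S^+$ is smooth in $\eta$, with all
derivatives $\lesssim1$.

\smallskip{\sl Removal of degenerate configurations.}
Let $\chi_0$ be smooth, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty]$. Let $q_Q$ be the mean of
$q$ on $Q$, and define the tame cutoff
\[
\chi=\chi_0\Big(R^{-3}\sum_Q|q-q_Q|^2\Big)\prod_B\chi_0\big(\varsigma^2\,\tr(\mathsf y_B\mathsf y_B^T)^{-1}\big).
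\]
The first factor differs from 1 only on a negligible event. The law of $\mathsf y_B$ is
log-concave, being a marginal of a log-concave law. Its covariance is bounded above by
(\ref{BL}). It is bounded below by Schwarz's inequality and the equipartition identity
${\rm Cov}(l\cdot q,\,l\cdot\partial_qU)=|l|^2$, valid when $\sum_xl_x=0$. In a fixed dimension, such a
law has density at most $Ce^{-c|\mathsf y|}$ \cite{LV}. The $3\times8$ matrices of rank two have
codimension six, so ${\rm Prob}(\varsigma_B\le3\varsigma)\le C\varsigma^6$. Each factor of the product has
derivative $O(1/\varsigma)$, supported on this event. Up to a term smaller than any power of
$1/M$,
\begin{equation}\label{chi}
\big\||1-\chi|+|D\chi|\big\|_5\le CR^2\varsigma^{1/5}.
\end{equation}
For a tame $\psi$ in either space of polynomials,
$\chi(\psi-\mathsf P\psi)=-\sum_YY(Y\chi\mathsf S^+\psi)\simeq0$. It remains to estimate $\mathsf P\psi$.

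\smallskip{\sl The projection of a spatial average.}
On the support of $\chi$, the six fields $e_\mu/R$ and $e_\mu\wedge(X-X_Q)/R^2$ have a uniformly
non-degenerate Gram matrix. So $P$ is a function of $(q-q_Q)/R^2\in\ell^2(Q)$ with bounded
derivative, and Poincar\'e's inequality on $Q$ gives $|DP|\le C/R$. Let $v_x$ be the translates
of a centred tame vector observable, for instance $v=p$. Pairing $v$ with the six fields, and
using Lemma 1 and $q-q_Q\prec\sqrt{\ln R}$, we get $|Pv|\prec M^C$. Since $|v|\prec M^CR$, also
$|D(Pv)|\prec M^C$.

Modulo gradients, a linear observable equals $\alpha'\cdot p_0+\psi$, where
$\psi=R^{-2}\sum_Qv_x\cdot p_x$ and $v$ is centred. Its projection
$\rho_1=R^{-2}Pv\cdot Pp$ satisfies
\begin{equation}\label{rho1}
|\rho_1|+|D\rho_1|\prec M^CR^{-2}\qquad\hbox{on the support of }\chi .
\end{equation}
Averaging a quadratic observable over its translates in $Q$ gives
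$\psi=R^{-2}\wick{p\cdot\MM p}$, with a new $\MM$. The operator norms of $\MM$ and $D\MM$ are
$\prec M^C$, and $|D\,\tr\MM|\prec M^CR$. By (\ref{BL}), the number $\mu$ in (\ref{ker}) satisfies
$|\mu-\mu_0|+|D\mu|\prec M^C/R$ for a constant $\mu_0$. Moreover $\wick{|p|^2}$ and its
differential are $\prec R$. Hence $\mathsf P\psi=\psi_0+\rho_1$, where
$\psi_0=\mu_0R^{-2}\wick{|p|^2}\simeq\mu_0|p_0|^2$ and $\rho_1$ again satisfies (\ref{rho1}).

In both cases (with $\psi_0=0$ in the first), $\psi\simeq\psi_0+\chi\rho_1+(1-\chi)(\psi-\psi_0)$. By
(\ref{chi}) and (\ref{rho1}), the last two terms have
$[\cdot]_4\le CM^C(R^{-1}+R^3\varsigma^{1/5})$. Taking $R$ and then $1/\varsigma$ to be large powers of $M$
proves (\ref{step2}).

\paragraph{Step 3: identification of the coefficients.}
Expand $\phi$ in Hermite polynomials of $p$. Steps 1 and 2 give
\[
\phi\simeq\sum_i\alpha_i\cdot\eta_{0,i}+\alpha'\cdot p_0+\alpha''|p_0|^2 .
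\]
The terms $Ag_0$, $Yg_Y$ and $\nabla_ig_i$ have zero average in every Gibbs state. The
derivatives of $\av\rho$ with respect to the parameters are $O([\rho]_4)$. Indeed, they are
given by $N^{-2}$ times the covariance of $\sum_x\rho_x$ with $\sum\sigma$, $\sum p$ or $H$, which
Lemma 1 controls. For the strain there is in addition the derivative of $\rho$ along an
affine $\delta q$, whose norm on a square of side $R$ is $O(R)$. Since $\phi$ is fast,
differentiating the averages of both sides shows that $\alpha,\alpha',\alpha''=O(M^{-n})$. These
terms can be absorbed into $\rho$, and Lemma 2 is proved. \eop

\section{Transport with and without conservation of angular momentum}

We fix a small wavenumber $K$ and put $\Lambda=\sqrt{\ln(1/K)}$. Besides $M$ we use a length
$\ell$, which will be a power of $M$. We assume
\begin{equation}\label{scales}
K\le M^{-C_*},\qquad NK\ge M^{C_*},
\end{equation}
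where $C_*$ is large and is chosen last.

\subsection{An almost conserved part of the heat flux}

The heat flux carried by long out-of-plane waves is proportional to $-\sum p^3\nabla_1z$.
In a rotationally invariant lattice its time derivative can be made much smaller, by
letting the short-wavelength fluctuations follow the local tilt of the sheet. This is the
Kirchhoff-Love kinematics of thin plates, with the thermal roughness in the role of the
thickness.

Let $\widetilde\nabla_i$ be the multiplier $2{\rm i}\tan(k_i/2)$, so that
$\overline{\widetilde\nabla_ig}=\nabla_ig$ on bonds of direction $i$. Let $\Pi$ project on the modes
$0<|k|\le K$. Let $\mathsf G$ be the average over the centred square of side $2\ell+1$. Denote by
$q^<$ and $p^<$ the parts of $\mathsf Gq$ and $\mathsf Gp$ with $|k|\le2K$. We define
\begin{equation}
w=-\widetilde\nabla_1\Pi z,\qquad\Omega=a^{-1}(\widetilde\nabla_2w,-\widetilde\nabla_1w,0),\qquad h=q-q^< ,
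\end{equation}
\begin{equation}\label{f}
f=\sum_xp_x\cdot v_x,\qquad v=w\,e_3+\Omega\wedge h .
\end{equation}
By construction $a\bar\Omega\wedge e_i=\nabla_iw\,e_3$. The discrete Leibniz rule gives the exact
identity
\begin{equation}\label{ward}
\nabla_iv=\bar\Omega\wedge r-\bar\Omega\wedge\nabla_iq^<+\nabla_i\Omega\wedge\bar h .
\end{equation}
The first term rotates the bond rigidly, and central forces do no work on it. Since
$\ell K\le1$, the linear case of Lemma 1 gives
\[
w\prec K,\qquad\Omega\prec K^2,\qquad\nabla\Omega\prec K^3,\qquad\nabla q^<\prec K,\qquad h\prec\Lambda .
\]
Summing (\ref{ward}) along a path within a block, we find
$v_y-v_x-\Omega_x\wedge(X_y-X_x)\prec K^3\Lambda$. Thus $\mathbf n\cdot v\prec K^3\Lambda$ for every bar.
With $\DD(g)=\sum_Y\|Yg\|_2^2$, it follows that
\begin{equation}\label{fnorm}
\|f\|_2\le CNK,\qquad\DD(f)\le CN^2K^6\Lambda^2 .
\end{equation}

Averaging over the momenta in (\ref{J}) and (\ref{f}),
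\[
\av{Jf}=\sum_x\av{\sigma^3_{x,1}\nabla_1\Pi z_x}-\sum_x\av{\sigma^\circ_x\cdot(\Omega\wedge h)_x}.
\]
By the symmetry of the square and by equipartition, the first sum equals
$\frac12\av{\partial_zU\cdot\Pi z}=\frac12\tr\,\Pi$. The second is the mean of a form with
$\|b\|\le CK^2\Lambda$, and is $O(N^2K^3\Lambda)$ by Lemma 1(c). Hence, for small $K$ and large $NK$,
\begin{equation}\label{overlap}
\av{Jf}\ge cN^2K^2 .
\end{equation}

Finally, $Af=\sum p\cdot Av-\sum\tilde\sigma\cdot\nabla v$. Because $\sigma\parallel r$, we have
$\tilde\sigma\cdot(\bar\Omega\wedge r)=(\tau/a)\nabla_iz\,\nabla_iw$. The sums $\sum\nabla_iz\nabla_iw$ and
$\sum p^3Aw$ vanish, since $\widetilde\nabla_1\Pi$ is antisymmetric. We are left with
\begin{equation}\label{Af}
Af=\sum_x\Big[A\Omega\cdot(h\wedge p)-\Omega\cdot(p^<\wedge p)\Big]
+\sum_{x,i}\Big[\bar\Omega\cdot(\nabla_iq^<\wedge\tilde\sigma)-\nabla_i\Omega\cdot(\bar h\wedge\tilde\sigma)\Big].
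\end{equation}

\subsection{Analytical estimate of the damping}

The size of (\ref{Af}) is $NK^3\Lambda$, that is, about $K^2\|f\|_2$. This matches the ordinary
damping rate of sound, so any further gain will be decisive. We call a function
{\sl admissible} if it can be written as $Ag+\sum_YYg_Y+\rho$ with
\begin{equation}\label{adm}
\begin{gathered}
\sd(g)\le M^CNK^2,\qquad|\av{Jg}|\le M^CN^2K^3\Lambda,\\
\DD(g)+\sum_Y\|g_Y\|_2^2\le M^CN^2K^6\Lambda^2,\qquad\sd(\rho)\le CNK^3\Lambda/M ,
\end{gathered}
\end{equation}
where the exponents do not depend on $C_*$. The gain is the factor $1/M$ in the last bound.
We shall prove that $Af$ is admissible. First we transfer Lemma 2 to forms.

Let $e_x$ be the kinetic energy of atom $x$ plus half the energy of its bonds, and let
$\mathsf s_x=e_x-\av{e_x}-\tau\sum_i\eta^i_{x,i}$. The components of $\eta$, $p$ and $\mathsf s$ are the
{\sl slow fields}. They obey the conservation laws
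\begin{equation}\label{cons}
A\eta_i=\nabla_ip,\qquad Ap=\sum_i\nabla_i^-\tilde\sigma_i,\qquad
A\mathsf s_x=\sum_i\nabla_i^-\big(\sigma_{x,i}\cdot\bar p_{x,i}-\tau p^i_{x+e_i}\big).
\end{equation}
The last bracket is fast. Since $\partial_T\av{\mathsf s}=c_V$ and
$\partial\av{\mathsf s}/\partial F_j^\nu=-\tau'\delta_{j\nu}$, definition (\ref{elast}) gives
\begin{equation}\label{stress}
\tilde\sigma_i^\mu=\sum_{j,\nu}\CC_{i\mu,j\nu}\,\eta_j^\nu+\frac{\tau'}{c_V}\,\delta_{i\mu}\,\mathsf s+\hbox{fast}.
\end{equation}

\medskip\noindent{\bf Lemma 3.} {\it Let $\TT$ be a form of order two or three, with symbol
supported in $0<|k_j|\le k_0$ for all $j$. Suppose one factor $\phi$ is as in Lemma 2 and the
others are slow fields. For each $n$ there is $C$, independent of $k_0$ and $b$, such that
$\TT=Ag+\sum_YYg_Y+\rho$ with
\[
\sd(g)^2+\DD(g)+\sum_Y\|g_Y\|_2^2\le M^CN^2\|b\|^2,\qquad
\sd(\rho)\le N\|b\|\,(CM^{-n}+M^Ck_0).
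\]}

\noindent{\it Proof.} Write $\TT=\sum_xB_x\phi_x$ and insert (\ref{BG}). The constant drops out.
The remainder of (\ref{BG}) contributes $CM^{-n}N\|b\|$, by Lemma 1 with exponents $4,8,8$.
The gradients give forms with tame factors and symbols $O(k_0|b|)$. For the other terms we use
\[
\sum_xB_xAg_{0,x}=Ag-\sum_x(AB_x)\,g_{0,x},\qquad g=\sum_xB_xg_{0,x},
\]
\[
\sum_xB_xY_xg_{Y,x}=\sum_xY_x(B_xg_{Y,x})-\sum_x(Y_xB_x)\,g_{Y,x},
\]
where $Y_x$ is the translate of $Y$. The first bound of the lemma follows from Lemma 1(a,b),
because each $Yg$ is a sum of at most $M^C$ terms $B^j_x\,Y\phi^j_x$. By (\ref{cons}),
$\sum_x(AB_x)g_{0,x}$ consists of forms with symbols $O(k_0|b|)$.

In the last sum, $Y_x$ acts on a slow factor $\psi$ by
$Y_x\hat\psi_k=N^{-1}e^{-ikx}\sum_ye^{-iky}(Y\psi_y)_x$, with at most 16 values of $y$. The result
consists of forms of one order less, with the tame factor $g_Y\,Y\psi_y$ and the symbol
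$b'=N^{-2}\sum_kb\,e^{-iky}$. There are $O(N^2k_0^2)$ values of $k$, so Schwarz's inequality gives
$\|b'\|\le Ck_0\|b\|$. Lemma 1(a) completes the proof. \eop

Note that $|\av{Jg}|\le CN\sd(g)$. Taking $n=41$, we conclude that such a form is admissible if
\begin{equation}\label{crit}
\|b\|\le CM^{40}K^3\Lambda,\qquad k_0\le M^{-C(\phi)},
\end{equation}
where $C(\phi)$ depends only on the tameness constants of $\phi$. We fix $k_*\le M^{-41}$, a power
of $M$ small enough to serve as $k_0$ for the fast observables in (\ref{cons}) and
(\ref{stress}). We then set $\ell=M/k_*$.

\medskip\noindent{\bf Lemma 4.} {\it If $\Delta_N\ge\Delta$, $M$ is large and (\ref{scales}) holds, then
$Af$ is admissible.}

\medskip\noindent{\it Proof.} In (\ref{Af}) we split $h=h^{\rm loc}+(\mathsf Gq-q^<)$, where
$h^{\rm loc}=q-\mathsf Gq$ is a tame linear function of $\eta$. Complex decompositions are allowed,
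since we can take real parts at the end.

\smallskip{\sl Local terms.} The observables $h^{\rm loc}\wedge p$ and $\bar h^{\rm loc}\wedge\tilde\sigma$ have
zero average in every Gibbs state, and so they are fast. For the first, $\av{h^{\rm loc}}=0$
because $\mathsf G$ preserves affine functions. For the second, the inversion
$X_y\to-X_{e_i-y}$ preserves the law of the positions at any strain and temperature. It fixes
$r_{0,i}$ and reverses $\bar h^{\rm loc}_{0,i}$. The corresponding terms of (\ref{Af}) are forms of
order two with $\|b\|\le CK^3$ and $k_0=K$. They satisfy (\ref{crit}) if $C_*$ is large.

\smallskip{\sl Reduction to three slow fields.} The other terms are forms of order three in $\eta$,
$p$ and $\tilde\sigma$. With $\bar k=K+|k_2|+|k_3|$, their symbols are supported in $0<|k_1|\le K$ and
satisfy
\begin{equation}\label{env}
|b|\le CK^2|\hat{\mathsf G}(k_2)|/\bar k,\qquad\hbox{whence}\quad\|b\|\le CK^3\Lambda .
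\end{equation}
Here $\hat{\mathsf G}$ is the multiplier of $\mathsf G$.

Zero wavenumbers occur only in the terms containing $p^<$ and $q^<$. Each such contribution is
the spatial mean of $p$ or $\tilde\sigma$, which is $\prec1/N$, times a form of order two with
$\|b\|\le CK^2$. This form has zero mean. If it contains $p$, that is clear. For
$\sum\bar\Omega\wedge\nabla_iq^<$, note that $z$ is uncorrelated with $q^1,q^2$ and has an even
covariance. The kernel of $\bar\Omega$ is even about the midpoint of the bond, while that of
$\nabla_iz^<$ is odd. Hence these contributions are $\prec K^2\le NK^3/M$, and we put them in $\rho$.

The part with $\bar k>k_*$ also goes into $\rho$, because there
$|\hat{\mathsf G}(k_2)|\le C/(\ell k_*)=C/M$. In the rest we insert (\ref{stress}), and the fast term is
admissible by (\ref{crit}).

What remains is a form in three slow fields, with nonzero wavenumbers, $\bar k\le k_*$ and
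$|b|\le CK^2/\bar k$. Up to bounded multipliers, we may use the variables
\[
S^\perp_k=(|k|\hat z_k,\ \hat p^3_k),\qquad
S^\parallel_k=(|k|\hat q^1_k,\ |k|\hat q^2_k,\ \hat p^1_k,\ \hat p^2_k,\ \hat{\mathsf s}_k).
\]
Since $\Omega^3=0$, each triple product in (\ref{Af}) takes the third component of exactly one of
its last two vectors. After relabelling $k_2$ and $k_3$, the form is therefore
\[
\TT[b]=N^{-1}\sum b\cdot\big(S^\perp_{k_1}\otimes S^\perp_{k_2}\otimes S^\parallel_{k_3}\big),
\]
with $b$ a row vector in $\mathbb C^{20}$.

\smallskip{\sl Resonances.} By (\ref{cons}) and (\ref{stress}), each of these vectors satisfies
\begin{equation}\label{euler}
AS_k=\mathsf E(k)S_k+O(|k|)\,\hat\phi_k+O(|k|^2)\,\hat\psi_k .
\end{equation}
Here $\phi$ stands for the fast observables of (\ref{cons}) and (\ref{stress}), and $\psi$ for slow
fields. The linearized Euler matrix $\mathsf E(k)$ is $O(|k|)$. The eigenvalues of $\mathsf E^\perp$ are
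$\pm{\rm i}c_\perp|k|$, and $\det({\rm i}\omega+\mathsf E^\parallel)={\rm i}\omega\det(\CC(k)-\omega^2)$. To leading
order, $A$ multiplies $b$ by the Kronecker sum $\mathsf E_3$ of $\mathsf E^\perp(k_1)$, $\mathsf E^\perp(k_2)$ and
$\mathsf E^\parallel(k_3)$. Its determinant is
\[
\mathcal R(k_1,k_2)=\prod_{\omega=c_\perp(\pm|k_1|\pm|k_2|)}\omega\,\det\big(\CC(k_1+k_2)-\omega^2\big).
\]
The product is even in $|k_1|$ and in $|k_2|$. So $\mathcal R$ is a homogeneous polynomial of degree 20,
with bounded coefficients. Let $\nu$ be a unit vector realizing $\Delta_N$. For any fixed $k_1$, the
restriction of $\mathcal R$ to any line of the $k_2$-plane parallel to $\nu$ has leading coefficient
\[
\mathcal R(0,\nu)=c_\perp^4\Delta_N^4\ge c .
\]
Factorizing it, we see that $|\mathcal R|\le\varepsilon$ holds on such a line only on a set of length
$O(\varepsilon^{1/20})$.

Call a triple resonant if $|\mathcal R|<M^{-40}\bar k^{20}$. Fix $k_1$ and a dyadic range
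$u\le\bar k<2u$ with $u\ge K$, and rescale the wavenumbers by $u$. The rescaled polynomial is
Lipschitz, and the mesh is $2\pi/(Nu)\le M^{-40}$. So the lattice cells of the resonant $k_2$ lie in
the set $|\mathcal R|\le CM^{-40}$, and their number is at most $CM^{-2}N^2u^2$. Summing over $k_1$ and
$u$, the resonant part of $b$ has norm at most $CK^3\Lambda/M$. It goes into $\rho$.

\smallskip{\sl Non-resonant triples.} On these, put $\tilde b=b\,\mathsf E_3^{-1}$ and $g=\TT[\tilde b]$. Cramer's
rule gives $|\tilde b|\le CM^{40}K^2/\bar k^2$, so that
\[
\|\tilde b\|\le CM^{40}K^2,\qquad\|\bar k\,\tilde b\|\le CM^{40}K^3\Lambda .
\]
By (\ref{euler}), $Ag$ differs from the non-resonant part of $\TT[b]$ by two kinds of forms. Those
with a fast factor have symbol $O(\bar k|\tilde b|)$ and satisfy (\ref{crit}). The others have symbol
$O(k_*\bar k|\tilde b|)$ and go into $\rho$, as $k_*\le M^{-41}$.

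It remains to check (\ref{adm}) for $g$. Lemma 1(a) bounds $\sd(g)$. Gaussian integration by
parts gives $\av{Jg}=-\av{\sum_x\sigma^\circ_x\cdot\partial_{p_x}g}$. This operation replaces a factor $p$
by $\sigma^\circ$, or $\mathsf s$ by $\sigma^\circ\cdot p$, and leaves the symbol unchanged. Lemma 1(c) then gives
$|\av{Jg}|\le CM^{40}N^2K^3$. Finally, every $Y$ conserves the sum of each slow field $\psi$. For $x$ in
the block of $Y$,
\[
Y\hat\psi_k=N^{-1}\sum_y\big(e^{-iky}-e^{-ikx}\big)Y\psi_y ,
\]
which multiplies the symbol by $O(\bar k)$. Lemma 1(b) yields $\DD(g)\le CN^2\|\bar k\tilde b\|^2$. \eop

\subsection{The power-law divergence}

We can now prove (\ref{main}). Let $G=(t^{-1}-\mathcal L)^{-1}J$. It has zero mean, and
\begin{equation}\label{energy}
N^2\kappa_N(t)=\av{JG}=t^{-1}\|G\|_2^2+\gamma\,\DD(G).
\end{equation}
Take the decomposition of Lemma 4 and put $Z=f-g$, so that $AZ=\sum_YYg_Y+\rho$. Pairing the
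equation for $G$ with $Z$ and using antisymmetry,
\[
\av{JZ}=t^{-1}\av{GZ}+\sum_Y\av{YG\,(\gamma YZ-g_Y)}+\av{G\rho}.
\]
Schwarz's inequality and (\ref{energy}) give
\begin{equation}\label{var}
\av{JZ}\le N\sqrt{\kappa_N(t)}\,\Big[\frac{\sd(Z)}{\sqrt t}+\sqrt{\gamma\DD(Z)}
+\Big(\frac1\gamma\sum_Y\|g_Y\|_2^2\Big)^{1/2}+\sqrt t\;\sd(\rho)\Big].
\end{equation}
If $C_*$ is large, (\ref{fnorm}), (\ref{overlap}) and (\ref{adm}) imply $\av{JZ}\ge cN^2K^2$ and
$\sd(Z)\le CNK$. Since $\gamma$ is bounded, there is an exponent $C_1$ such that
\begin{equation}\label{last}
\frac c{\sqrt{\kappa_N(t)}}\le\frac1{K\sqrt t}+K\Lambda\sqrt t\,\Big(\frac1M+\frac{M^{C_1}}{\sqrt{\gamma t}}\Big).
\end{equation}
We choose
\[
M=\lfloor(\gamma t)^\delta\rfloor,\qquad K^2=\frac M{t\sqrt{\ln t}},\qquad
\delta=\min\Big\{\frac1{2(C_1+1)},\frac1{7C_*}\Big\}.
\]
Suppose first that $M$ is large enough for Lemma 4. Conditions (\ref{scales}) hold for $t\ge t_0$,
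because $N\ge t^{2/3}$. The bracket in (\ref{last}) is at most $2/M$, and $\Lambda\le C\sqrt{\ln t}$. The
right side of (\ref{last}) is then $O(M^{-1/2}(\ln t)^{1/4})$, which is (\ref{main}).

Otherwise $\gamma t$ is bounded; this includes the Hamiltonian case $\gamma=0$. Take $\ell=0$,
$K^2=1/(t\sqrt{\ln t})$, $g=g_Y=0$ and $\rho=Af$, omitting the $g_Y$ term in (\ref{var}). Then
$h^{\rm loc}=0$, so (\ref{env}) and the estimate of the zero modes give $\sd(Af)\le CNK^3\Lambda$. Now
(\ref{var}) yields $\kappa_N(t)\ge c/\sqrt{\ln t}$. This completes the proof of the theorem. \eop

\subsection{The effect of momentum exchanges}

Add to $\mathcal L$ the generator $\gamma'\mathcal S$ that exchanges the momenta of neighbouring atoms at a
rate $\gamma'>0$. It conserves energy and momentum, but not angular momentum. Following \cite{BBO},
we bound the resolvent by that of $\gamma'\mathcal S$ alone. On functions linear in $p$, $\mathcal S$ acts as
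the lattice Laplacian. By (\ref{J}) and (\ref{BL}), for $2\le t\le N^{3/2}$,
\begin{equation}\label{upper}
\kappa_N(t)\le\frac1{N^2}\sum_k\frac{\av{|\hat\sigma^\circ_k|^2}}{t^{-1}+4\gamma'\sum_i\sin^2(k_i/2)}
\le C(\gamma')\ln t .
\end{equation}
The same Hamiltonian, in the same Gibbs state, thus obeys either (\ref{main}) or (\ref{upper}),
according to whether these exchanges are absent or present.

\section{Conclusions and perspectives}

A stretched 2d lattice with out-of-plane motion has been shown to have a Green-Kubo
conductivity diverging at least as a power, under an arbitrarily weak noise that respects all
the conservation laws of central forces. Superanomalous conduction can therefore be an
asymptotic property in two dimensions. The comparison of (\ref{main}) with (\ref{upper}) shows
that energy and momentum conservation do not determine the law of divergence. Very little
noise is needed: $\gamma t\ge(\ln t)^{2/\delta}$ already gives $\kappa_N(t)/\ln t\to\infty$.

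The exponent $\delta$ obtained here is small, and we have not tried to optimize it. Inserting the
perturbative rate $k^3$ of \cite{BGM} into $\int d^2k\,(t^{-1}+k^3)^{-1}$ suggests
$\kappa\sim t^{1/3}$, but this is only a heuristic estimate. It would be interesting to test the data
on strained graphene \cite{PD,Fan} against a power law.

For the purely Hamiltonian lattice our bound is only $c/\sqrt{\ln t}$, so a divergence is not
proved there. The missing ingredient is Lemma 2, the one place where the noise is needed.
The planar lattices of \cite{LL}, non-convex potentials such as the Lennard-Jones one, and the
stationary state between two thermal baths also lie outside the theorem.

\end{document}
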